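\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,algorithm,algpseudocode,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Boost}{Boost}

\title{Tight Approximation Bounds for\\ Maximum Induced Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices and maximum degree $\Delta$ in which some set of at least $\delta n$ vertices induces a subgraph of spectral expansion $\lambda$. We give a randomized polynomial time algorithm that finds a set of at least $\delta n$ vertices with induced spectral expansion $\lambda/\exp(O(\sqrt{\Delta/\lambda}))$. The previous guarantee, due to Oveis Gharan and Rezaei, was size $3\delta n/8$ and expansion $\lambda/(\log^2(1/\delta)\exp(O(\Delta/\lambda)))$. In particular, when $\lambda=\Omega(\Delta)$ we obtain a constant factor approximation for every $\delta$, with no loss in size.

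We show that the new bound is optimal up to the constant in the exponent: it is NP-hard to avoid a loss of $\exp(\Omega(\sqrt{\Delta/\lambda}))$. The hard instances necessarily have large degree, because a second algorithm finds $\delta n$ vertices with expansion $\poly(\lambda/\Delta)$.
\end{abstract}

\section{Introduction}
Large cliques are hard to find, and they disappear when a few edges are deleted. Oveis Gharan and Rezaei \cite{OR17} proposed to look instead for a large induced \emph{expander}, that is, a subgraph whose spectrum and cuts resemble those of a scaled clique. In this paper we determine how well this problem can be approximated, as a function of the ratio between the degree and the optimum.

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices. Its Laplacian $L_G$ is the symmetric matrix with quadratic form $f^\intercal L_Gf=\sum_{uv\in E}(f_u-f_v)^2$. The \emph{spectral expansion} $\lambda_2(G)$ is the second smallest eigenvalue of $L_G$, and the \emph{combinatorial expansion} is
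$$h(G)=\min_{\emptyset\ne A\subsetneq V}\frac{|E(A,V\setminus A)|}{\min\{|A|,|V\setminus A|\}}.$$
We set $h(G)=\infty$ if $n=1$. The two notions are related as follows.

\begin{theorem}[Cheeger's inequality \cite{AM85,Alo86}]\label{thm:cheeger}
If $G$ has at least two vertices and maximum degree at most $\Delta$, then $\lambda_2(G)/2\le h(G)\le\sqrt{2\Delta\lambda_2(G)}$. A cut that meets the upper bound can be found in polynomial time.
\end{theorem}

\paragraph{Motivations.}
A well connected community may send most of its edges to the rest of a network, so a search for sparse cuts can miss it. The algorithm of \cite{OR17} handles such sets, but it pays three prices. The output is smaller than the optimum set, its expansion deteriorates as the optimum set gets smaller, and the loss is exponential in the ratio of the degree to the optimum. The second loss was attributed in \cite{OR17} to a connection with small set expansion, and it was asked there whether the third can be made polynomial. We show that the first two losses can be removed entirely, and we find the true order of the third.

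\paragraph{Problem Formulation.}
The input is a graph $G$ of maximum degree at most $\Delta$, not necessarily regular, and a number $1/n<\delta\le1$. We want to approximate
$$\lambda(\delta):=\max_{S:\,|S|\ge\delta n}\lambda_2(G[S]).$$
For the algorithms we assume $\lambda(\delta)>0$, i.e., that some connected component has at least $\delta n$ vertices.

\paragraph{Related Works.}
Write $\lambda=\lambda(\delta)$. The main theorem of \cite{OR17} rounds a semidefinite relaxation and finds, in a $\Delta$-regular graph, a set $S$ with
\begin{equation}\label{eq:old}
|S|\ge\frac{3\delta n}{8},\qquad \lambda_2(G[S])\gtrsim\frac{\lambda}{\log^2(1/\delta)\cdot\exp(O(\Delta/\lambda))}.
\end{equation}
That paper also shows that the relaxation has integrality gap $\Omega(\min\{\log(1/\delta),\Delta\})$. It contains two further algorithms, whose guarantees are incomparable with \eqref{eq:old} and with ours: one loses a power of $\delta$, and the other assumes that the optimum set has a small boundary.

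We know of no later improvement of \eqref{eq:old}. Ghoshal and Louis \cite{GL22} extend the methods of \cite{OR17} to induced subgraphs of low threshold rank, when these cover almost all of the vertices. Peng and Shen \cite{PS26} test for a linear size induced expander in a bounded degree graph with sublinearly many queries, losing a factor $\log n$ in conductance. On the structural side, Krivelevich \cite{Kri18} finds large expanders in locally sparse graphs, and Louf and Skerman \cite{LS23} obtain induced expanders from expanding topological minors. Expander decompositions \cite{KVV04,SW19,BJS26} control the total number of cut edges, so they may shatter a hidden expander of size $o(n)$.

\subsection{Our Framework}
The integrality gap above shows that the dependence on $\delta$ cannot be removed by a better rounding of the same relaxation. We therefore try to \emph{learn} an optimum set $S^*$. We maintain a probability distribution $z$ on $V$, which is our guess for the uniform distribution $z^*$ on $S^*$. For $z\in\R^V_{\ge0}$ and $f\in\R^V$ define the \emph{energy}
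$$\cE_z(f):=\sum_{uv\in E}\min\{z_u,z_v\}\,(f_u-f_v)^2 .$$
Fix $0<\lambda\le\lambda(\delta)$. Our rounding algorithms either turn $z$ into a large induced expander or return the following evidence that $z$ is a wrong guess.

\begin{definition}\label{def:ref}
A \emph{refutation} of $z$ is a triple $(A_0,A_1,g)$, with $A_0,A_1\subseteq V$ and $g\in[0,1]^V$, such that
\begin{enumerate}[i)]
\item $z(A_0)\ge1/5$, $z(A_1)\ge1/5$, and $\cE_z(g)\le\lambda/300$;
\item $z^*(A_0)\le1/10$, or $z^*(A_1)\le1/10$, or $\cE_{z^*}(g)\ge\lambda/100$.
\end{enumerate}
\end{definition}
The algorithm does not know which alternative in (ii) holds. We will see that it can afford to guess.

\subsection{Our Results}
Our main theorem improves on \eqref{eq:old} in all three respects.

\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm that, given a graph $G$ of maximum degree at most $\Delta$ and a parameter $\delta$, returns with high probability a set $S$ with
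$$|S|\ge\delta n\qquad\text{and}\qquad\lambda_2(G[S])\ge\frac{\lambda}{\exp\big(O(\sqrt{\Delta/\lambda})\big)},$$
where $\lambda=\lambda(\delta)$. Such a set can also be found deterministically in time $(2/\delta)^{O(\Delta/\lambda)}\poly(n)$.
\end{theorem}

All implied constants are absolute, including the exponent of the randomized running time. In the regime $\lambda=\Omega(\Delta)$, which is the focus of \cite{OR17}, we get a deterministic polynomial time constant factor approximation. For $\delta=1/\sqrt n$, say, the factor given by \eqref{eq:old} is $O(\log^2n)$.

Next, we show that the square root in the exponent is the right one.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that, for every sufficiently large constant $\kappa$, the following problem is NP-hard. Given a simple $\Delta$-regular graph and $\delta$, distinguish between
$$\lambda(\delta)\ge\Delta/\kappa\qquad\text{and}\qquad\lambda\big(e^{-c\sqrt\kappa}\,\delta\big)\le e^{-c\sqrt\kappa}\,\Delta .$$
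\end{theorem}

Thus, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the exponent in Theorem~\ref{thm:main} cannot be replaced by $o(\sqrt{\Delta/\lambda})$, even if the output may be smaller than $\delta n$ by a constant factor. For graphs of small degree the situation is different.

\begin{theorem}\label{thm:poly}
There is a randomized polynomial time algorithm that, on the same input as in Theorem~\ref{thm:main}, returns with high probability a set $S$ with $|S|\ge\delta n$ and $\lambda_2(G[S])\gtrsim(\lambda/\Delta)^{O(1)}$.
\end{theorem}

The approximation factor here is $\Delta\cdot\poly(\Delta/\lambda)$. So a factor $\poly(\Delta/\lambda)$, independent of $\delta$, is achievable on bounded degree graphs and is NP-hard to achieve on general graphs.

\subsection{Preliminaries}
Logarithms are natural, and $\lesssim,\gtrsim$ hide absolute constants. We write $E(A)$ for the set of edges inside $A$ and $E(A,B)$ for the set of edges between disjoint sets $A,B$. For $z\in\R^V_{\geq 0}$ let
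$$z(A)=\sum_{v\in A}z_v,\qquad z(A,B)=\sum_{uv\in E(A,B)}\min\{z_u,z_v\}.$$
As in \cite{OR17}, the \emph{width} of $A$ is $\max_{v\in A}z_v/\min_{v\in A}z_v$.

We have $n^{-3}\le\lambda(\delta)\le2\Delta$, where the first bound follows from Theorem~\ref{thm:cheeger}. By trying $O(\log n)$ values and keeping the best output, we may assume that we know a number $\lambda\in[\lambda(\delta)/2,\lambda(\delta)]$. Until the end of Section~\ref{sec:round} we use the parameters
$$k=\lceil\delta n\rceil,\qquad\kappa=\frac\Delta\lambda\ge\frac12,\qquad w=30\sqrt\kappa,\qquad\phi=\frac{\lambda e^{-3w}}{450}.$$
Note that $\Delta/w^2=\lambda/900$ and $\kappa\le\poly(n)$. We write $\poly(\kappa)$ for a quantity bounded by $(2+\kappa)^{O(1)}$. Our guesses lie in
$$\cZ=\{z\in\R^V: z(V)=1\text{ and }0<z_v\le1/k\text{ for all }v\}.$$
We describe the algorithms in exact arithmetic. The estimates have enough slack that polynomially many bits of precision suffice.

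\subsection{Background on Spectral Graph Theory}
The variational characterization of $\lambda_2(G[S^*])$ gives
\begin{equation}\label{eq:poincare}
\cE_{z^*}(f)\ge\lambda\Var_{z^*}(f)\qquad\text{for all }f\in\R^V.
\end{equation}
If $f$ vanishes on $A$, then $(\mE_{z^*}f)^2\le(1-z^*(A))\,\mE_{z^*}f^2$ by Cauchy--Schwarz. Hence, for such $f$,
\begin{equation}\label{eq:dirichlet}
\sum_{uv\in E(S^*)}(f_u-f_v)^2\ge\lambda\, z^*(A)\sum_{v\in S^*}f_v^2 .
\end{equation}

\begin{fact}\label{fact:ref}
If $(A_0,A_1,g)$ satisfies (i) of Definition~\ref{def:ref}, $g=0$ on $A_0$, and $g=1$ on $A_1$, then it is a refutation. If $z(A)\ge1/5$ and $z^*(A)\le1/10$, then $(A,A,0)$ is a refutation.
\end{fact}
The first claim follows from \eqref{eq:poincare} and $\Var_{z^*}(g)\ge z^*(A_0)z^*(A_1)$. The second is immediate.

Since $t\log^2t\le1$ for $0<t\le1$, every vector $z$ that is positive on a set $A$ satisfies
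\begin{equation}\label{eq:loggrad}
\sum_{uv\in E(A)}\min\{z_u,z_v\}\log^2\frac{z_u}{z_v}\le\sum_{uv\in E(A)}\max\{z_u,z_v\}\le\Delta\, z(A).
\end{equation}

We also use two standard facts about a lazy reversible Markov chain with stationary distribution $\pi$ and spectral gap $\gamma$ (see \cite{LPW09}). A cut of conductance at most $\sqrt{2\gamma}$ can be found in polynomial time, and the stationary chain $X_0,X_1,\dots$ satisfies
\begin{equation}\label{eq:mixing}
\Pr[X_0\in A,\ X_\ell\in A']\ge\pi(A)\pi(A')-e^{-\gamma\ell}\sqrt{\pi(A)\pi(A')}.
\end{equation}

\section{Proof Overview}
The first step reduces the problem to rounding. We start from the uniform distribution, with respect to which $z^*$ has relative entropy at most $\log(1/\delta)$. A refutation suggests three multiplicative updates, and at least one of them decreases the relative entropy. The two updates that correspond to $A_0$ and $A_1$ gain a constant when they are right. The third gains only $\Omega(1/\kappa)$, but it is almost harmless when it is wrong. So only $O(\log(1/\delta))$ guesses matter, and we succeed with probability $\poly(\delta)$. In this way $\delta$ moves from the approximation factor to the running time. The update and its potential function are standard in online learning \cite{AHK12,HW01}, and spending an entropy budget to focus on one solution is in the spirit of correlation rounding \cite{BRS11}.

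The second step rounds a given $z$. We borrow from \cite{OR17} the idea of restricting to a window of values of $\log z_v$ and running spectral partitioning inside it. There, a window of length $w$ has a sharp boundary, which costs $O(\Delta/w)$. We use a Lipschitz cutoff, as in localization arguments for Schr\"odinger operators, which by \eqref{eq:loggrad} costs $O(\Delta/w^2)$. This is the source of the square root. The outcome is a refutation or an induced expander $T$ that carries most of the mass of $z$.

The third step restores the size. If $T$ contains a tenth of $S^*$, then extending $T$ to $k$ vertices has a convex relaxation, which we round with no loss in size. If the relaxation is infeasible, then $T$ itself refutes $z$.

For Theorem~\ref{thm:poly} we keep only a sample of short random walks in the window. This avoids paying for the width, but it produces a sparse subgraph. Theorem~\ref{thm:hard} shows that in general one cannot thin out a wide window and keep the degrees large. We place the $q$ labels of each variable of a unique game at the leaves of a binary tree. Choosing one path in each tree costs a factor $\log^2q$ in spectral expansion, while keeping many labels, or inconsistent ones, costs a factor $q^{\Omega(1)}$.

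\section{The Analysis of the Reweighting Algorithm}\label{sec:learn}
A \emph{rounding procedure} takes $z\in\cZ$ and returns either a set of vertices, called a \emph{solution}, or a refutation of $z$. In this section we show that any rounding procedure can be forced to return a solution.

For $z\in\cZ$ and $s\in[0,1]^V$, define $z'=\Boost(z,s)\in\cZ$ by
$$y_v=\frac{z_v(1+s_v)}{1+\langle z,s\rangle},\qquad z'_v=\min\{1/k,\ cy_v\},$$
where $c\ge1$ is chosen so that $z'(V)=1$. Let $\Psi(z)=\sum_{v\in S^*}z^*_v\log(z^*_v/z_v)\ge0$.

\begin{lemma}\label{lem:boost}
If $z'=\Boost(z,s)$, then $\Psi(z)-\Psi(z')\ge(\log2)\langle z^*,s\rangle-\log(1+\langle z,s\rangle)$.
\end{lemma}
\begin{proof}
Let $r_v=\log(cy_v/z'_v)\ge0$. If $r_v>0$, then $z'_v=1/k\ge z^*_v$. Therefore
$$\sum_vz^*_v\log\frac{z'_v}{y_v}=\log c-\langle z^*,r\rangle\ge\log c-\langle z',r\rangle=\sum_vz'_v\log\frac{z'_v}{y_v}\ge0,$$
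as $z'$ and $y$ are probability distributions. So $\Psi(z)-\Psi(z')\ge\sum_vz^*_v\log(y_v/z_v)$. The lemma follows from $\log(1+s_v)\ge s_v\log2$.
\end{proof}

\begin{algorithm}
\caption{The reweighting algorithm}\label{alg:learn}
\begin{algorithmic}[1]
\State Let $z$ be uniform on $V$ and let $\eps=1/(300\kappa)$.
\State Let $t_0$ be the least integer with $(1+\eps)^{-t_0}\le\delta^{160}/2$.
\For{$t=0,\dots,t_0-1$}
\State Run the rounding procedure on $z$. If it gives a solution, return it.
\State Otherwise let $(A_0,A_1,g)$ be the refutation. Assign each edge to its endpoint of smaller $z$-value, breaking ties arbitrarily. Let $\Gamma_v=\frac1\Delta\sum(g_u-g_v)^2$, summed over the edges $uv$ assigned to $v$.
\State Let $s$ be $\bone_{V\setminus A_0}$, $\bone_{V\setminus A_1}$ or $\Gamma$ with probabilities $\eps$, $\eps$ and $1-2\eps$. Set $z\leftarrow\Boost(z,s)$.
\EndFor
\end{algorithmic}
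\end{algorithm}

\begin{lemma}\label{lem:learn}
For any rounding procedure, possibly randomized, Algorithm~\ref{alg:learn} makes at most $t_0=O(\kappa\log(2/\delta))$ calls and returns a solution with probability at least $\delta^{160}/2$.
\end{lemma}
\begin{proof}
Let $\Phi(z)=\exp(-160\Psi(z))\in(0,1]$. Fix $z$ and a refutation of it, and let $z'$ be the next guess. We claim that
\begin{equation}\label{eq:drift}
\mE[\Phi(z')]\ge(1+\eps)\Phi(z).
\end{equation}
Observe that $\Gamma\in[0,1]^V$ and $\langle z,\Gamma\rangle=\cE_z(g)/\Delta\le\eps$. Moreover $\langle z^*,\Gamma\rangle\ge\cE_{z^*}(g)/\Delta$, whichever way the edges are assigned. By Lemma~\ref{lem:boost}, the choice $s=\Gamma$ decreases $\Psi$ by at least $(\log2)\cE_{z^*}(g)/\Delta-\eps$.

If $\cE_{z^*}(g)\ge\lambda/100$, this decrease is at least $(3\log2-1)\eps\ge\eps$. Since $\eps\le1/150$,
$$\mE[\Phi(z')]/\Phi(z)\ge(1-2\eps)(1+160\eps)\ge1+\eps.$$
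Otherwise $z^*(A_i)\le1/10$ for some $i$. Then the choice $s=\bone_{V\setminus A_i}$ decreases $\Psi$ by at least $0.9\log2-\log1.8>1/30$, and the choice $s=\Gamma$ increases $\Psi$ by at most $\eps$. Hence
$$\mE[\Phi(z')]/\Phi(z)\ge\eps e^{16/3}+(1-2\eps)e^{-160\eps}\ge200\eps+1-162\eps .$$
This proves \eqref{eq:drift}.

Let $a_t$ be the expected value of $\Phi(z)$ after $t$ iterations, where a run that has already returned contributes zero. Let $p_t$ be the probability of returning in iteration $t$. By \eqref{eq:drift} and $\Phi\le1$, we have $a_{t+1}\ge(1+\eps)(a_t-p_t)$. It follows that
$$(1+\eps)^{-t_0}\ge(1+\eps)^{-t_0}a_{t_0}\ge a_0-\sum_{t<t_0}p_t .$$
Finally, $a_0=(|S^*|/n)^{160}\ge\delta^{160}$.
\end{proof}

\section{The Rounding Algorithms}\label{sec:round}
In this section we construct two rounding procedures and prove Theorems~\ref{thm:main} and~\ref{thm:poly}. Fix $z\in\cZ$.

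Both procedures begin by deleting vertices from a window. Given $C\subseteq U\subseteq V$, a \emph{peeling} is a sequence $U=T_0\supsetneq T_1\supsetneq\dots\supsetneq T_r$, with $r\ge0$, such that
$$z(T_i)>4/5\quad\text{and}\quad z(T_{i+1}\cap C)\ge z(T_i\cap C)/2\qquad\text{for all }i<r.$$
Its \emph{cost} is $\sum_{i<r}z(T_{i+1},T_i\setminus T_{i+1})$.

\begin{lemma}\label{lem:window}
In polynomial time we can find either a refutation of $z$, or sets $C\subseteq U$ with the following properties. The width of $U$ is at most $e^{3w}$, and from any peeling with cost at most $\lambda/450$ and $z(T_r)\le4/5$ we can compute a refutation of $z$.
\end{lemma}
\begin{proof}
Let $a$ be the least number for which $A_0=\{v:\log z_v\le a\}$ has mass at least $1/5$. Let $b$ be the greatest number for which $A_1=\{v:\log z_v\ge b\}$ has mass at least $1/5$. Then $C=\{v:a\le\log z_v\le b\}$ has $z(C)>3/5$. By \eqref{eq:loggrad}, any $(1/w)$-Lipschitz function of $\log z_v$ has energy at most $\Delta/w^2=\lambda/900$.

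If $b-a\ge w$, there is such a function with values in $[0,1]$ that is $0$ on $A_0$ and $1$ on $A_1$. By Fact~\ref{fact:ref} we have a refutation.

Otherwise let $\theta_v=\max\{0,1-\mathrm{dist}(\log z_v,[a,b])/w\}$, and let $U$ be the support of $\theta$. Its width is at most $e^{3w}$. Consider a peeling as in the statement, and put $T=T_r$ and $g=\theta\cdot\bone_T$. The only edges on which $g$ can vary more than $\theta$ are those between $T$ and $U\setminus T$. So
$$\cE_z(g)\le\cE_z(\theta)+z(T,U\setminus T)\le\frac\lambda{900}+\frac\lambda{450}=\frac\lambda{300}.$$
We have $z(T\cap C)\ge1/5$. This is clear if $r=0$, and otherwise it follows from $z(T_{r-1}\cap C)>2/5$. By Fact~\ref{fact:ref}, $(V\setminus T,\,T\cap C,\,g)$ is a refutation.
\end{proof}

\subsection{Rounding by Windows}

\begin{lemma}\label{lem:anchor}
In polynomial time we can find either a refutation of $z$, or a set $T$ with $z(T)>4/5$ and $h(G[T])\ge\phi^2/(4\Delta)$.
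\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:window} and start with $T=U$. While $z(T)>4/5$ and $\lambda_2(G[T])<\phi^2/(2\Delta)$, use Theorem~\ref{thm:cheeger} to find a cut of $G[T]$ of expansion at most $\phi$, and keep a side that contains at least half of the mass of $T\cap C$. (Note that $z(T)>4/5$ implies $|T|\ge2$, as $k\ge2$.)

Each step cuts at most $\phi$ edges per deleted vertex. So the cost of this peeling is at most
$$\phi|U|\max_{v\in U}z_v\le\phi e^{3w}z(U)\le\lambda/450.$$
If we stop with $z(T)\le4/5$, Lemma~\ref{lem:window} gives a refutation. Otherwise $T$ is as required, by Theorem~\ref{thm:cheeger}.
\end{proof}

It remains to enlarge $T$. For disjoint sets $R$ and $B$, say that $R$ is \emph{$\psi$-attached} to $B$ if $|E(A,(B\cup R)\setminus A)|\ge\psi|A|$ for every $A\subseteq R$.

\begin{lemma}\label{lem:glue}
Let $H$ be a graph of maximum degree at most $d$, and let $0<\eta,\psi\le d$. If $h(H[B])\ge\eta$ and $R$ is $\psi$-attached to $B$ in $H$, then $h(H[B\cup R])\ge\eta\psi/(3d)$.
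\end{lemma}
\begin{proof}
Consider a cut of $H[B\cup R]$ with $c$ edges, and let $A$ be a side with $|A\cap B|\le|B|/2$. Then $\eta|A\cap B|\le c$ and $\psi|A\cap R|\le c+d|A\cap B|$. Thus
$|A|\le c\big(\frac1\eta+\frac1\psi+\frac d{\eta\psi}\big)\le\frac{3dc}{\eta\psi}$.
\end{proof}

The next lemma is a form of the trimming step used in expander decompositions \cite{SW19}.

\begin{lemma}\label{lem:trim}
Given disjoint sets $B$ and $X$, we can find in polynomial time a set $D\subseteq X$ such that $|E(D,(B\cup X)\setminus D)|\le\phi|D|$ and $X\setminus D$ is $\phi$-attached to $B$.
\end{lemma}
\begin{proof}
By a minimum cut computation, find $D\subseteq X$ that minimizes $|E(D,(B\cup X)\setminus D)|-\phi|D|$. Comparing $D$ with $\emptyset$ gives the first property. Comparing it with $D\cup A$, for $A\subseteq X\setminus D$, gives the second.
\end{proof}

Consider the following constraints on a vector $y\in[0,1]^V$:
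\begin{equation}\label{eq:sdp}
\boxed{\quad y=1\text{ on }T,\qquad y(V)\ge k,\qquad\cE_y(f)\ge\frac\lambda{10}\sum_vy_vf_v^2\ \text{ for all $f$ that vanish on $T$.}\quad}
\end{equation}
They form a semidefinite program once $\min\{y_u,y_v\}$ is replaced by a variable that is bounded above by both $y_u$ and $y_v$. If $z^*(T)>1/10$, then $y=\bone_{T\cup S^*}$ is feasible by \eqref{eq:dirichlet}.

\begin{lemma}\label{lem:extend}
Let $T\neq\emptyset$ satisfy $h(G[T])\ge\phi^2/(4\Delta)$. Given a solution $y$ of \eqref{eq:sdp}, we can find in polynomial time a set $S$ with $|S|\ge k$ and $h(G[S])\ge\phi^4/(72\Delta^3)$.
\end{lemma}
\begin{proof}
The plan is to discard some vertices, and to pay for them by rounding up vertices with $y_v<1/2$. Delete all vertices with $y_v=0$ from $G$. For integers $j\ge0$ define
$$t_v=\frac1w\max\Big\{0,\log\frac1{2y_v}\Big\},\qquad\theta_j(v)=\max\{0,1-|t_v-j|\},\qquad U_j=\{v:\theta_j(v)>0\}.$$
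Every vertex lies in one or two of the sets $U_j$, and each nonempty $U_j$ has width at most $e^{2w}$ with respect to $y$. We have $T\subseteq U_0$, and $y_v<1/2$ on $U_j$ for $j\ge1$. In addition, for all $u,v$,
\begin{equation}\label{eq:unity}
\sum_j\theta_j(v)^2\ge\frac12,\qquad\sum_j(\theta_j(u)-\theta_j(v))^2\le2(t_u-t_v)^2\le\frac2{w^2}\log^2\frac{y_u}{y_v}.
\end{equation}

Apply Lemma~\ref{lem:trim} to the pair $(T,U_0\setminus T)$ to get $D_0$, and let $B=U_0\setminus D_0$. For each $j\ge1$, apply it to $(B,U_j\setminus B)$ to get $D_j$, and let $R_j=U_j\setminus(B\cup D_j)$. We output $S=B\cup R$, where $R=\bigcup_{j\ge1}R_j$.

\emph{Expansion.} The set $B\setminus T$ is $\phi$-attached to $T$. Each $R_j$ is $\phi$-attached to $B$, and each vertex is in at most two of the $R_j$, so $R$ is $(\phi/2)$-attached to $B$. Two applications of Lemma~\ref{lem:glue} give
$$h(G[S])\ge\frac{\phi^2}{4\Delta}\cdot\frac\phi{3\Delta}\cdot\frac\phi{6\Delta}.$$

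\emph{Size.} Let $f_j=\theta_j\cdot\bone_{D_j}$. These vectors vanish on $T$. If $v\notin S$, then $v\in D_j$ whenever $v\in U_j$, so $\sum_jf_j(v)^2\ge1/2$. By \eqref{eq:sdp},
\begin{equation}\label{eq:lower}
\sum_j\cE_y(f_j)\ge\frac\lambda{20}\,y(V\setminus S).
\end{equation}
An edge $uv$ contributes to $\cE_y(f_j)$ only if it has an endpoint, say $u$, in $D_j$. There are two cases.
\begin{enumerate}[i)]
\item $v\in(B\cup U_j)\setminus D_j$. There are at most $\phi|D_j|$ such edges, and each contributes at most $\max_{U_j}y$. Their total contribution is at most $\phi e^{2w}y(D_j)$.
\item $v\in D_j$ or $v\notin B\cup U_j$. Then $f_j$ agrees with $\theta_j$ at both endpoints, and both endpoints are outside $B$.
\end{enumerate}
We have $\sum_jy(D_j)\le2y(V\setminus B)$. Using \eqref{eq:unity} and \eqref{eq:loggrad} for the second case, we get
$$\sum_j\cE_y(f_j)\le\Big(2\phi e^{2w}+\frac{2\Delta}{w^2}\Big)y(V\setminus B)\le\frac\lambda{40}\big(y(V\setminus S)+y(R)\big).$$
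Together with \eqref{eq:lower}, this shows that $y(V\setminus S)\le y(R)$. Since $y<1/2$ on $R$,
$$|S|\ge y(B)+2y(R)\ge y(V)\ge k.\qedhere$$
\end{proof}

The proof uses at most $2n$ nonzero test vectors, all with entries in $[0,1]$, and $|S|$ is an integer. So it is enough to satisfy the two inequalities of \eqref{eq:sdp} up to a small inverse polynomial error. In polynomial time the ellipsoid method finds such a $y$ or certifies that \eqref{eq:sdp} is infeasible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the following rounding procedure. Apply Lemma~\ref{lem:anchor}. If it gives a set $T$, solve \eqref{eq:sdp}. If the program is infeasible, then $z^*(T)\le1/10$, and $(T,T,0)$ is a refutation. Otherwise return the set $S$ of Lemma~\ref{lem:extend}. It has at least $k$ vertices, and by Theorem~\ref{thm:cheeger},
$$\lambda_2(G[S])\gtrsim\Delta\Big(\frac\phi\Delta\Big)^8=\Delta\Big(\frac{e^{-90\sqrt\kappa}}{450\kappa}\Big)^8\ge\lambda\, e^{-O(\sqrt\kappa)}.$$
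By Lemma~\ref{lem:learn}, $O(\delta^{-160}\log n)$ independent runs of Algorithm~\ref{alg:learn} find a solution with high probability. This takes polynomial time, because $1/\delta<n$ and $\kappa\le\poly(n)$. The rounding procedure is deterministic, so we may also try all $3^{t_0}=(2/\delta)^{O(\kappa)}$ sequences of updates.
\end{proof}

\subsection{Rounding by Random Walks}
For $T\subseteq V$, the \emph{Metropolis chain} on $T$ moves from $u$ to each neighbor $v\in T$ with probability $\min\{z_u,z_v\}/(2\Delta z_u)$, and otherwise stays at $u$. It is lazy, and it is reversible with respect to $\pi_v=z_v/z(T)$. Set
$$\beta=\frac1{3600\kappa w},\qquad\gamma=\frac1{2(1800\kappa)^2},\qquad p=\frac\beta9,\qquad\ell=\Big\lceil\frac1\gamma\log\frac2p\Big\rceil .$$

\begin{lemma}\label{lem:chain}
In polynomial time we can find either a refutation of $z$, or sets $K\subseteq T$ such that $z(T)>4/5$, $z(K)\ge\beta$, $z_v\le e\,z_u$ for all $v\in T$ and $u\in K$, and the Metropolis chain on $T$ has spectral gap at least $\gamma$.
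\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:window}, and group the vertices of $U$ into at most $3w+2\le4w$ classes according to $\lfloor\log z_v\rfloor$. Start with $T=U$. While $z(T)>4/5$, perform one of the following steps if possible.
\begin{enumerate}[i)]
\item If some class meets $T$ in a nonempty set of mass less than $\beta$, delete this set.
\item If the chain on $T$ has gap less than $\gamma$, find a cut with
$$z(A,T\setminus A)\le2\Delta\sqrt{2\gamma}\,\min\{z(A),z(T\setminus A)\}=\frac\lambda{900}\min\{z(A),z(T\setminus A)\},$$
and keep a side that contains at least half of the mass of $T\cap C$.
\end{enumerate}
This is a peeling, since $z(T\cap C)>2/5>2\beta$ before each step. The steps of the first kind cost at most $4w\Delta\beta=\lambda/900$ in total, and those of the second kind also cost at most $\lambda/900$. So we get a refutation if $z(T)\le4/5$ at the end. Otherwise, let $K$ be the intersection of $T$ with the highest class that it meets.
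\end{proof}

Fix such sets $K\subseteq T$. By \eqref{eq:mixing}, for all $A,A'\subseteq T$,
\begin{equation}\label{eq:cross}
z(A),z(A')\ge p\quad\Longrightarrow\quad\Pr[X_0\in A,\ X_\ell\in A']\ge p^2/2 .
\end{equation}

\begin{lemma}\label{lem:sample}
In expected polynomial time we can find a set $B\subseteq T$ with $z(B)\ge p$, and a spanning subgraph $H$ of $G[B]$ with maximum degree $\poly(\kappa)$ and $h(H)\ge1/\poly(\kappa)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chain}, $\pi_v\le e/|K|$ for all $v\in T$, and any $|K|/3$ or more vertices of $K$ have mass at least $\beta/(3e)\ge p$. Call a bipartition of $K$ \emph{balanced} if both parts have size at least $|K|/3$.

Sample $N=\lceil48|K|/p^2\rceil$ independent stationary walks of length $\ell$. By \eqref{eq:cross} and the Chernoff bound, except with probability $2^{|K|}e^{-3|K|}\le1/10$, the two parts of every balanced bipartition are joined by at least $12|K|$ walks.

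Let $n_v$ be the number of walks that visit $v$, and let $J=N(\ell+1)/|K|\le\poly(\kappa)$. The variable $n_v$ is binomial with mean at most $J|K|\pi_v\le eJ$. Hence $\mE\sum_vn_v^2\le J(1+eJ)|K|$. So, except with probability $1/10$, we have $\sum_vn_v^2\le Q|K|$, where $Q=10J(1+eJ)$.

Suppose that both events hold. Discard every walk that visits a vertex with $n_v>Q$. This removes at most $\sum_vn_v^2/Q\le|K|$ walks. Let $H_0$ consist of $K$ and the vertices and edges of the remaining walks. It has at most $(Q+1)|K|$ vertices and maximum degree at most $Q\ell$. Each edge is on at most $Q$ of these walks, so every cut of $H_0$ that is balanced on $K$ has at least $|K|/Q$ edges.

Let $\psi=1/(2Q(Q+1))$ and start with $B=V(H_0)$. While $|B|\ge2$ and $\lambda_2(H_0[B])<\psi^2/(2Q\ell)$, find a cut of $H_0[B]$ of expansion at most $\psi$ and keep a side with at least half of $B\cap K$. At all times, at most $\psi|V(H_0)|<|K|/Q$ edges of $H_0$ leave $B$. It follows that $|B\cap K|$ stays above $2|K|/3$, because the first violation would be a cut that is balanced on $K$. The final $B$ and $H=H_0[B]$ are as required.

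We can check that $\sum_vn_v^2\le Q|K|$ and that $|B\cap K|>2|K|/3$, and we sample again if either check fails.
\end{proof}

\begin{lemma}\label{lem:flow}
Given $B$ and $H$ as in Lemma~\ref{lem:sample}, we can find in polynomial time either a refutation of $z$, or a set $S$ with $|S|\ge k$ and $\lambda_2(G[S])\ge1/\poly(\kappa)$.
\end{lemma}
\begin{proof}
Let $M=\lceil3(\ell+1)/p^2+10\kappa+10\rceil$. By a maximum flow computation, find a largest family of paths in $G$ that start at distinct vertices, end in $B$, and use each vertex at most $M$ times. Paths of length zero are allowed.

Suppose there are at least $k$ paths. If a path visits a vertex at which no path starts, shorten it so that it starts there, and repeat as long as possible. Let $S$ be the union of $B$ and the set of starting vertices. Then $|S|\ge k$, and all of the paths lie in $S$. The union $H'$ of $H$ and the paths has maximum degree $\poly(\kappa)$, and in $H'$ the set $S\setminus B$ is $(1/M)$-attached to $B$. Lemma~\ref{lem:glue} and Theorem~\ref{thm:cheeger} give $\lambda_2(G[S])\ge\lambda_2(H')\ge1/\poly(\kappa)$.

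Otherwise, a minimum cut gives sets $Y,X\subseteq V$ with $|Y|+M|X|<k$ such that every path from $V\setminus Y$ to $B$ meets $X$. Let $A\subseteq Y$ be the union of the components of $G-X$ that meet $B$, and let $A'=V\setminus(A\cup X)$. There are no edges between $A$ and $A'$, and $z(X)\le|X|/k<1/M$. We show that $(A,A,0)$ is a refutation.

If $z(A)<1/5$, then $z(A'\cap T)\ge1/2$. By \eqref{eq:cross}, a stationary walk of length $\ell$ goes from $B$ to $A'$ with probability at least $p^2/2$. Every such walk meets $X$, which happens with probability at most $\frac54(\ell+1)/M<p^2/2$. This is a contradiction, so $z(A)\ge1/5$.

If $z^*(A)>1/10$, then \eqref{eq:dirichlet} with $f=\bone_{A'}$ gives $\frac\lambda{10}|A'\cap S^*|\le\Delta|X|$. Then $|S^*|\le|A|+(1+10\kappa)|X|<k$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Lemmas~\ref{lem:chain}, \ref{lem:sample} and~\ref{lem:flow} form a rounding procedure whose solutions have the required size and expansion. Run Algorithm~\ref{alg:learn} with it $O(\delta^{-160}\log n)$ times and apply Lemma~\ref{lem:learn}. Aborting whenever the sampling in Lemma~\ref{lem:sample} fails $n$ times in a row makes the running time polynomial in the worst case.
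\end{proof}

\section{Hardness of Approximation}\label{sec:hard}
In this section we prove Theorem~\ref{thm:hard}. The notation is independent of the previous sections.

A \emph{unique game} has a set of variables, an alphabet, and constraints $(u,v,\pi)$, where $\pi$ is a permutation of the alphabet. A labeling $\sigma$ satisfies such a constraint if $\sigma(u)=\pi(\sigma(v))$. All of our games are bipartite: $u$ is a left variable and $v$ is a right variable. The \emph{value} of a game is the largest (weighted) fraction of constraints that one labeling satisfies. We use two known results.

\begin{theorem}[\cite{KMS18}; see also \cite{BK22}]\label{thm:kms}
For every $\gamma>0$ there is an $L$ such that it is NP-hard to distinguish unique games over $[L]$ of value at least $1/3$ from those of value at most $\gamma$.
\end{theorem}

Let $x\in\mathbb Z_q^L$ be uniform, and obtain $y$ from $x$ by resampling each coordinate independently with probability $1/2$. Write $\Stab(f)=\mE[f(x)f(y)]$. The \emph{degree-$d$ influence} of coordinate $i$ on $f$ is the sum of $|\hat f(\alpha)|^2$ over all $\alpha\in\mathbb Z_q^L$ with $\alpha_i\ne0$ and at most $d$ nonzero coordinates.

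\begin{theorem}[\cite{MOO10}; see also \cite{KKMO07}]\label{thm:moo}
For every $q\ge2$ there are $\tau>0$ and $d$ such that the following holds for all $L$. If $f:\mathbb Z_q^L\to[0,1]$ has mean $1/q$ and all of its degree-$d$ influences are at most $\tau$, then $\Stab(f)\le2q^{-4/3}$.
\end{theorem}

This is the generalized Majority is Stablest theorem with additive error $q^{-4/3}$, combined with the hypercontractive bound $\mu^{4/3}$ on the stability of a Gaussian set of measure $\mu$ at correlation $1/2$.

We need a game whose soundness is polynomially small in the alphabet size. We get it by applying the reduction of Khot, Kindler, Mossel and O'Donnell \cite{KKMO07} to Theorem~\ref{thm:kms}. The argument is standard, and we include it because the starting completeness is only $1/3$.

\begin{lemma}\label{lem:game}
For every sufficiently large $q$ the following problem is NP-hard. The input is a unique game with alphabet size $q$, $m$ variables, and a multiset of constraints in which every variable occurs at most $D=m^2$ times. The task is to distinguish between
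\begin{itemize}
\item[] {\rm YES:} some labeling satisfies at least $mD/100$ constraints;
\item[] {\rm NO:} every labeling satisfies at most $2q^{-1/3}mD$ constraints.
\end{itemize}
\end{lemma}
\begin{proof}
Start from a game as in Theorem~\ref{thm:kms}. A labeling of the new game consists of two functions $F_v,F'_v:\mathbb Z_q^L\to\mathbb Z_q$ for each right variable $v$, which commute with adding a constant to all coordinates. So each function has one variable for each coset of the all-ones line. To sample a new constraint, pick the left variable $u$ of a random old constraint, two independent old constraints $(u,v,\pi)$ and $(u,v',\pi')$ at $u$, and $x,y$ as above. The new constraint is $F_v(x\circ\pi)=F'_{v'}(y\circ\pi')$.

If $\sigma$ has value at least $1/3$, take $F_v(x)=F'_v(x)=x_{\sigma(v)}$. By Cauchy--Schwarz, both old constraints are satisfied with probability at least $1/9$. So the new value is at least $1/18$.

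Conversely, let $f_u(x)=\Pr_{(u,v,\pi)}[F_v(x\circ\pi)=0]$, and define $f'_u$ in the same way. These functions have mean $1/q$. The value of the labeling is
$$q\,\mE[f_u(x)f'_u(y)]\le\frac q2\,\mE_u[\Stab(f_u)+\Stab(f'_u)],$$
since the noise operator is positive semidefinite. If the value exceeds $3q^{-1/3}$, we may assume that $q\,\mE_u\Stab(f_u)>3q^{-1/3}$. As $q\Stab(f_u)\le1$, Theorem~\ref{thm:moo} shows that for at least a $q^{-1/3}$ fraction of the $u$'s some coordinate $i_u$ has degree-$d$ influence at least $\tau$ on $f_u$. By convexity, for at least a $\tau/2$ fraction of the constraints $(u,v,\pi)$ at such a $u$, the coordinate $\pi^{-1}(i_u)$ has degree-$d$ influence at least $\tau/2$ on $\bone[F_v=0]$. Each $v$ has at most $2d/\tau$ such coordinates. Label $u$ by $i_u$, and label $v$ by a random one of them. This shows that the old value is at least $q^{-1/3}\tau^2/(4d)$. We choose $\gamma$ smaller than this.

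It remains to remove the weights and bound the degrees. If the new game has $M$ constraints with weights $\omega$ that sum to one, replace each of them by $\lfloor100M\omega\rfloor$ copies. The value is now at least $1/25$ or at most $4q^{-1/3}$. Suppose that variable $u$ occurs $d_u$ times, and split it into $d_u$ clones. There are $m=\sum_ud_u$ clones and $m/2$ constraints. Replace each constraint $(u,v,\pi)$ by $\lfloor D/(d_ud_v)\rfloor$ copies between every clone of $u$ and every clone of $v$. It gives rise to between $D/2$ and $D$ constraints, and every clone occurs at most $D$ times. The YES case follows by giving all clones of a variable the same label. The NO case follows by giving each variable the label of a random clone.
\end{proof}

\paragraph{The construction.}
Let $q=2^r$ and $\rho=q^{1/18}$, and take a game as in Lemma~\ref{lem:game}. Fix a $3$-regular graph $B$ on $N\ge6q\rho$ vertices with $\lambda_2(B)\gtrsim1$, and orient its edges arbitrarily.

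We first build a graph $W$ with integer edge weights. For every vertex $b$ of $B$, every edge $e\ni b$, and every variable $u$, it contains a complete binary tree $(b,e,u)$ of depth $r$ whose leaves are the $q$ labels. There are three kinds of edges.
\begin{enumerate}[i)]
\item \emph{Tree edges} have weight $D$.
\item \emph{Root edges} have weight $D/m$ and join all pairs of roots of the $3m$ trees at the same vertex $b$.
\item \emph{Game edges}: for every edge $e=(b,b')$ of $B$, constraint $(u,v,\pi)$, and label $a$, add weight $1$ between leaf $\pi(a)$ of $(b,e,u)$ and leaf $a$ of $(b',e,v)$.
\end{enumerate}
All weights $W_{ij}$ are at most $D$, and all weighted degrees are at most $5D$.

Next we pass to a simple graph $G_0$. Let $P>\max\{D,\rho^2\}$ be a prime of polynomial size. Replace each vertex $i$ of $W$ by a \emph{cloud} $\{i\}\times\mathbb F_P^2$, and join $(i,s,t)$ to $(j,s',t')$ if $t+t'-ss'\in\{1,\dots,W_{ij}\}$. For a single value of $t+t'-ss'$, the biadjacency matrix $A$ is $P$-regular and satisfies $AA^\intercal=PI+J_{P^2}-I_P\otimes J_P$, where $J$ denotes an all-ones matrix. So its nontrivial singular values are at most $\sqrt P$. The graph between clouds $i$ and $j$ is therefore $PW_{ij}$-regular, with nontrivial singular values at most $\sqrt P\,W_{ij}$.

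Finally, let $\Delta=6DP+1$. Since $\Delta$ is odd, there is a graph on $\Delta+2$ vertices with one vertex of degree $\Delta-1$ and all others of degree $\Delta$: the complement of the disjoint union of a two-edge path and a matching. Attach copies of it by bridges to the vertices of $G_0$ until all degrees are $\Delta$. Call the result $G$, and define $\delta$ by
$$\delta|V(G)|=k:=3Nm(r+1)P^2 .$$

\begin{lemma}\label{lem:yes}
In the YES case, $\lambda(\delta)\gtrsim\Delta/r^2$.
\end{lemma}
\begin{proof}
Fix a good labeling. In each tree $\xi$, let $\xi_0,\dots,\xi_r$ be the path from the root to the chosen label, and let $S_0$ be the union of these paths. Take $f\in\R^{S_0}$ and let $\cE=f^\intercal L_{W[S_0]}f$. Let $\mu_b$ be the average of $f$ over the roots at $b$, and let $b(\xi)$ be the vertex of $B$ at which $\xi$ lies.

The root edges contribute $3D\sum_\xi(f(\xi_0)-\mu_{b(\xi)})^2$ to $\cE$. Together with Cauchy--Schwarz along each path, this gives
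\begin{equation}\label{eq:level}
\sum_\xi\big(f(\xi_i)-\mu_{b(\xi)}\big)^2\lesssim\frac{r\cE}D\qquad\text{for every }0\le i\le r.
\end{equation}
For each edge $bb'$ of $B$, the graph $W[S_0]$ contains game edges of total weight at least $mD/100$ between trees at $b$ and trees at $b'$. The game edges at any one leaf have total weight at most $D$. Apply the triangle inequality across each game edge, and use \eqref{eq:level} with $i=r$. We get
$$mD\sum_{bb'\in E(B)}(\mu_b-\mu_{b'})^2\lesssim\cE+D\cdot\frac{r\cE}D\lesssim r\cE .$$
Let $\mu$ be the average of the $\mu_b$. Since $\lambda_2(B)\gtrsim1$, we have $m\sum_b(\mu_b-\mu)^2\lesssim r\cE/D$. Adding this to \eqref{eq:level} and summing over $i$ shows that $\sum_{j\in S_0}(f_j-\mu)^2\lesssim r^2\cE/D$. Hence $\lambda_2(W[S_0])\gtrsim D/r^2$.

Let $S$ be the union of the clouds of $S_0$, so that $|S|=k$. The vectors that are constant on each cloud form an invariant subspace of $L_{G[S]}$, on which it acts as $P\cdot L_{W[S_0]}$. On the orthogonal complement its eigenvalues are at least $(P-\sqrt P)D$, since every vertex of $W[S_0]$ has weighted degree at least $D$. So $\lambda_2(G[S])\gtrsim PD/r^2$.
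\end{proof}

\begin{lemma}\label{lem:no}
In the NO case, $\lambda(\delta/\rho)\le12\Delta/\rho$.
\end{lemma}
\begin{proof}
Let $|S|\ge k/\rho$. If $G[S]$ is disconnected or has a bridge, then $\lambda_2(G[S])\le2\le12\Delta/\rho$. Since $|S|>\Delta+2$, we may therefore assume that $S\subseteq V(G_0)$.

Let $p_i\in[0,1]$ be the fraction of cloud $i$ that lies in $S$, and let $\Sigma=\sum_ip_i=|S|/P^2\ge3Nm/\rho$. The \emph{load} of a tree is the sum of $p_i$ over its vertices. Call a tree \emph{light} if its load is at most $\rho$, and \emph{heavy} if its load exceeds $\rho^2$. Let $F$ consist of all root edges that touch a non-light tree and all game edges that touch a light tree. We bound $\sum_{ij\in F}W_{ij}p_ip_j$ in three parts.
\begin{enumerate}[i)]
\item There are at most $\Sigma/\rho$ non-light trees. So the root edges contribute at most $3D\Sigma/\rho$.
\item There are at most $\Sigma/\rho^2$ heavy trees, and each takes part in at most $D$ constraints. A constraint whose other tree is light contributes at most $\rho$. So the game edges between heavy and light trees contribute at most $D\Sigma/\rho$.
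\item Fix an edge $e=(b,b')$ of $B$. Associate each left variable $u$ with the tree $(b,e,u)$, and each right variable $v$ with $(b',e,v)$. Label the variables independently at random, so that in every non-heavy tree each leaf $i$ is chosen with probability at least $p_i/\rho^2$. In expectation, at most $2\rho^{-6}mD$ constraints are satisfied. So the game edges of $e$ between non-heavy trees contribute at most $2\rho^{-2}mD$. The sum over the $3N/2$ edges $e$ is at most $3NmD/\rho^2\le D\Sigma/\rho$.
\end{enumerate}
The total is at most $5D\Sigma/\rho$. By the expander mixing lemma, the number of edges of $G[S]$ that come from $F$ is at most
$$\sum_{ij\in F}W_{ij}\Big(P^3p_ip_j+P^{5/2}\,\frac{p_i+p_j}2\Big)\le\frac{5DP|S|}\rho+\frac52D\sqrt P\,|S|\le\frac{2\Delta|S|}\rho .$$

Every component of $W-F$ consists either of light trees at one vertex of $B$, or of non-light trees at one edge of $B$. So it has at most $3m$ trees, and its clouds contain at most $6mqP^2\le|S|/3$ vertices. Hence some union of components contains between a third and two thirds of $S$. This cut shows that $h(G[S])\le6\Delta/\rho$, and the lemma follows from Theorem~\ref{thm:cheeger}.
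\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $c_1$ be the absolute constant in Lemma~\ref{lem:yes}, and take $r=\lfloor\sqrt{c_1\kappa}\rfloor$. For fixed $\kappa$ the construction takes polynomial time. In the YES case $\lambda(\delta)\ge\Delta/\kappa$. For a small absolute constant $c$ and all large $\kappa$, we have $12/\rho=12\cdot2^{-r/18}\le e^{-c\sqrt\kappa}$. So the NO case follows from Lemma~\ref{lem:no}.
\end{proof}

\section{Discussion}
Among guarantees that depend only on $\Delta/\lambda$, the best possible approximation factor for the maximum induced expander problem is $\exp(\Theta(\sqrt{\Delta/\lambda}))$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Several questions remain. First, we have made no attempt to optimize the factor $\delta^{-160}$ in the running time, and we do not know how to remove the randomness in polynomial time when $\Delta/\lambda$ is unbounded. Second, on bounded degree graphs Theorem~\ref{thm:poly} loses a power of $1/\lambda$, and our hardness result says nothing about this case. Is a constant factor possible there? Finally, the guarantee of \cite{OR17} improves when the optimum set has a small boundary. It would be interesting to find the optimal tradeoff between the boundary and the approximation factor.

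\begin{thebibliography}{KKMO07}
\bibitem[AHK12]{AHK12} S. Arora, E. Hazan, and S. Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8:121--164, 2012.
\bibitem[Alo86]{Alo86} N. Alon. Eigenvalues and expanders. \emph{Combinatorica}, 6:83--96, 1986.
\bibitem[AM85]{AM85} N. Alon and V. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. \emph{J. Combin. Theory Ser. B}, 38:73--88, 1985.
\bibitem[BJS26]{BJS26} N. Bansal, A. Jambulapati, and T. Saranurak. Expander decomposition with almost optimal overhead. arXiv:2602.15015, 2026.
\bibitem[BK22]{BK22} A. Bhangale and S. Khot. UG-hardness to NP-hardness by losing half. \emph{Theory of Computing}, 18(5):1--28, 2022.
\bibitem[BRS11]{BRS11} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.
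\bibitem[GL22]{GL22} S. Ghoshal and A. Louis. Approximating CSPs with outliers. arXiv:2205.11328, 2022.
\bibitem[HW01]{HW01} M. Herbster and M. Warmuth. Tracking the best linear predictor. \emph{J. Mach. Learn. Res.}, 1:281--309, 2001.
\bibitem[KKMO07]{KKMO07} S. Khot, G. Kindler, E. Mossel, and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.}, 37:319--357, 2007.
\bibitem[KMS18]{KMS18} S. Khot, D. Minzer, and M. Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. In \emph{FOCS}, 2018.
\bibitem[Kri18]{Kri18} M. Krivelevich. Finding and using expanders in locally sparse graphs. \emph{SIAM J. Discrete Math.}, 32:611--623, 2018.
\bibitem[KVV04]{KVV04} R. Kannan, S. Vempala, and A. Vetta. On clusterings: good, bad and spectral. \emph{J. ACM}, 51:497--515, 2004.
\bibitem[LPW09]{LPW09} D. Levin, Y. Peres, and E. Wilmer. \emph{Markov Chains and Mixing Times}. AMS, 2009.
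\bibitem[LS23]{LS23} B. Louf and F. Skerman. Finding large expanders in graphs: from topological minors to induced subgraphs. \emph{Electron. J. Combin.}, 30(1):P1.17, 2023.
\bibitem[MOO10]{MOO10} E. Mossel, R. O'Donnell, and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.}, 171:295--341, 2010.
\bibitem[OR17]{OR17} S. Oveis Gharan and A. Rezaei. Approximation algorithms for finding maximum induced expanders. In \emph{SODA}, 2017. arXiv:1511.02786.
\bibitem[PS26]{PS26} P. Peng and R. Shen. Testing for a large induced expander: sublinear algorithms and query lower bounds. arXiv:2611.04766, 2026.
\bibitem[SW19]{SW19} T. Saranurak and D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. In \emph{SODA}, 2019.
\end{thebibliography}

\end{document}
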